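# The exact k-visibility localization number of large grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonato, Marbach, Marcoux and Nir determined the $k$-visibility localization number of the $n\times n$ grid except when $n$ lies in one of $2k$ residue classes modulo $2k^2+2k+1$. There they left two possible values and asked which is correct. We prove that, for every $k\ge1$ and all sufficiently large $n$, the value is $\lfloor (n+2k)/(2k^2+2k+1)\rfloor+1$. A new cop strategy shows that this formula fails at $n=4k^2(k+1)$, so some condition on $n$ is necessary. We also determine the distance-$k$ domination number of large grids up to an additive constant.

## 1. Introduction

Fix $k\ge1$. An invisible robber, who knows the cops' strategy, occupies a vertex of a graph $G$. In each round $m$ cops probe arbitrary vertices, and then the robber stays put or moves to a neighbour. A probe returns its distance to the robber if that distance is at most $k$. The least $m$ that suffices to determine the robber's position is $\zeta_k(G)$. The least $m$ that suffices to *detect* him, by probing within distance $k$ of him, is $\operatorname{prox}_k(G)$. Probing the position of a located robber in the next round detects him, so $\operatorname{prox}_k\le\zeta_k$.

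Let $G_{n,n'}$ be the $n\times n'$ grid, and put
$$L=2k+1,\qquad B=2k^2+2k+1 .$$

### Previous results

Bonato, Marbach, Molnar and Nir [2] determined $\zeta_1(G_{n,n})$ up to four values. The best result I know is due to Bonato, Marbach, Marcoux and Nir [1, Section 5]:
$$\Big\lfloor \frac nB\Big\rfloor+1\le \operatorname{prox}_k(G_{n,n})\le\Big\lfloor\frac{n+2k}B\Big\rfloor+1. \tag{1}$$
They also show that $\zeta_k(G_{n,n})=\operatorname{prox}_k(G_{n,n})$ when the latter is at least $2$ (at least $3$ if $k=1$). The summary theorem in their arXiv version omits the "$+1$"; (1) is what they prove.

The bounds in (1) differ exactly when $n\equiv-1,\dots,-2k\pmod B$. Deciding these cases is the first open problem in [1].

### New results

**Theorem 1.** For every $k\ge1$ there is $n_0(k)$ such that, whenever $n'\ge n\ge n_0(k)$,
$$\zeta_k(G_{n,n'})=\operatorname{prox}_k(G_{n,n'})=\Big\lfloor\frac{n+2k}{2k^2+2k+1}\Big\rfloor+1 .$$

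Thus, for each $k$, the larger value is correct in all but finitely many of the undecided cases. The smaller value also occurs.

**Theorem 2.** For all $k,n,n'\ge1$,
$$\operatorname{prox}_k(G_{n,n'})\le\Big\lceil \frac{2(n+k)}{(2k+1)^2}\Big\rceil .$$

With (1), this gives $\operatorname{prox}_k(G_{n,n})=m$ whenever
$$1\le m\le 2k,\qquad mB-2k\le n\le mB-k-\lceil m/2\rceil .$$
These are $k(k+1)$ further undecided cases. The largest is $n=4k^2(k+1)$, so necessarily $n_0(k)>4k^2(k+1)$. The threshold given by our proof is much larger, and we do not settle the other undecided cases below it.

Let $\gamma_k$ denote the distance-$k$ domination number. Improving on Fata, Smith and Sundaram [4], Grez and Farina [5] proved that $\gamma_k(G_{a,b})\le\lfloor(a+2k)(b+2k)/B\rfloor-4$ for $a,b>2B$. For $k=1$ this is exact on large grids [6]. I know of no earlier matching lower bound for $k\ge2$.

**Theorem 3.** For $a,b$ sufficiently large in terms of $k$,
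$$\gamma_k(G_{a,b})=\frac{(a+2k)(b+2k)}{B}-O_k(1).$$

Section 2 proves the upper bounds. Section 3 shows that every covering by balls wastes $k$ vertices per unit length of a straight wall. Sections 4 and 5 transfer this to the game. Counting waste near the border is the viewpoint used for $k=1$ in [6], there with computer assistance. Sweeping a moving tiling is the idea behind the upper bound in [1].

### Notation

Intervals consist of integers, and $[N]=[1,N]$. Distance in $\mathbb Z^2$ is $\ell_1$-distance. A *ball* always has radius $k$, hence $B$ vertices, and $T(p)$ is the ball centred at $p$. The *multiplicity* of a multiset of balls is the function counting the balls that contain each vertex. For a function $f$, write $f(S)=\sum_{p\in S}f(p)$.

Let $\Sigma^+=\{\pm(k+1,k),\pm(-k,k+1)\}$, and let $\Sigma^-$ be its mirror image in the $x$-axis. These sets generate lattices $\Lambda^\pm$. The balls centred on a coset of either lattice tile $\mathbb Z^2$ (Golomb and Welch [7]). Such a coset contains every $B$-th vertex of each column.

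## 2. Upper bounds

Let $(a_i)_{i\in\mathbb Z}$ and $(b_j)_{j\in\mathbb Z}$ be integer sequences with all increments in $\{k,k+1\}$. The *tile* $T_{ij}$ is the ball centred at
$$\big(a_i-b_j,\ L(i+j)-a_i-b_j\big).$$
Its *height* is the second coordinate of its centre. Tiles may overlap.

**Lemma 4.**

(a) If $z'\in T_{ij}$ and $z'-z\in\{(0,1),(\pm1,1)\}$, then $z$ lies in a tile no higher than $T_{ij}$.

(b) If two distinct tiles of equal height have centres at distance at most $2k+1$, then that distance is $2k$.

*Proof.* (a) Put the centre of $T_{ij}$ at the origin and use the coordinates $u=y+x$, $v=y-x$. Then $u\equiv v\pmod 2$ and $T_{ij}=\{|u|,|v|\le k\}$. For some $\alpha,\alpha',\beta\in\{\pm1\}$, the centres of $T_{i-1,j}$, $T_{i,j-1}$, $T_{i-1,j-1}$ and $T_{i-1,j+1}$ are
$$(-L,-\beta),\quad(-\alpha,-L),\quad(-L-\alpha,-L-\beta),\quad(-L+\alpha',L-\beta).$$
The first three tiles are lower than $T_{ij}$. If $\beta=1$, the fourth is no higher than $T_{ij}$.

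Suppose $z\notin T_{ij}$. By symmetry we may assume that $z=(u,v)$ with $u\in\{-k-1,-k-2\}$ and $-k-1\le v\le k$. Then $z\in T_{i-1,j}$, with these exceptions:

- If $\beta=1$, the point $(-k-2,k)$ lies in $T_{i-1,j+1}$.
- If $\beta=-1$, the point $(-k-2,-k)$ lies in $T_{i-1,j-1}$.
- If $\beta=-1$, the point $(-k-1,-k-1)$ lies in $T_{i,j-1}$ when $\alpha=1$, and in $T_{i-1,j-1}$ when $\alpha=-1$.

(b) Let the indices differ by $(s,t)$. Equal heights force $s$ and $t$ to have opposite signs, so the horizontal distance is at least $k(|s|+|t|)$. If $|s|=|t|=1$, the two increments must be equal, so the distance is even and equals $2k$. The only other possibility is $k=1$ and $|s|+|t|=3$ with all three increments equal to $1$, but then the heights differ. ∎

As $i\to\infty$, both $y+x$ and $y-x$ tend to infinity on $T_{ii}$. So (a) implies that the tiles cover $\mathbb Z^2$. Let $\eta(z)$ be the least height of a tile containing $z$.

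**Lemma 5.** Let $X$ be an interval of $n$ integers and $\mathcal S$ a set of tiles. Suppose that:

1. every $z\in X\times\mathbb Z$ lies in a tile of $\mathcal S$ of height $\eta(z)$;
2. for some $0<\delta<m$, at most $\delta h+O(1)$ tiles of $\mathcal S$ have height in $[-k,h]$, as $h\to\infty$.

Then $\operatorname{prox}_k(G_{n,n'})\le m$ for every $n'$.

*Proof.* Take the grid to be $X\times[n']$. List the tiles of $\mathcal S$ of height at least $-k$ by increasing height, breaking ties from left to right. In round $t$, probe the centres of the next $m$ tiles, shifted down by $t$. Replace a centre outside the grid by the nearest grid vertex; this increases no distance to a grid vertex.

If the robber is at $(x,y)$ during the probes of round $t$, put $z_t=(x,y+t)$. Then $z_{t+1}-z_t\in\{(0,0),(0,1),(0,2),(\pm1,1)\}$, so $\eta(z_t)$ is nondecreasing by Lemma 4(a).

We claim that if he is undetected before round $t$, then $z_t$ lies in a listed tile $T$ of height $\eta(z_t)$ that was not used before round $t$. This holds for $t=1$. Suppose he also survives round $t$, so that $T$ is still unused. Choose $T'\in\mathcal S$ of height $\eta(z_{t+1})$ containing $z_{t+1}$. If $T'$ is unused, the claim holds for $t+1$.

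Otherwise $T'$ precedes $T$, so they have equal height. By Lemma 4(b), $T'$ immediately precedes $T$, and its rightmost vertex $p$ is the leftmost vertex of $T$. Hence $T'$ was used in round $t$, and $z_t\ne p$. Since $z_{t+1}\in T'$ is at most one column from $z_t$, we get $z_{t+1}=p\in T$. This proves the claim.

The tiles unused before round $t$ have height at least $mt/\delta-O(1)$. This eventually exceeds $t+n'+k$, so the robber is detected. ∎

With $a_i=(k+1)i$ and $b_j=kj$, the centres form $\Lambda^+$. Taking all tiles that meet the strip gives $\delta=(n+2k)/B$. This recovers the upper bound in (1), for every $n'$.

Once a probe detects the robber, probing all vertices within distance $k+1$ of it locates him (as in [2] for $k=1$). This takes at most $2k^2+6k+5$ cops. **The upper bound in Theorem 1 follows.**

**Proof of Theorem 2.** It suffices to verify the hypotheses of Lemma 5 for
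$$q=mL,\qquad n=\lfloor qL/2\rfloor-k,\qquad X=[0,n-1],$$
since they pass to subintervals of $X$. Put
$$\theta=\frac L2-\frac1{4q},\qquad a_i=b_i=\lfloor\theta i\rfloor,\qquad \mathcal S=\{T_{ij}:0\le i-j\le q-1\}.$$
For fixed $i-j$, the height grows at average rate $2L-2\theta>L$. So hypothesis 2 holds with $\delta=q/(2L-2\theta)<m$. For hypothesis 1, consider a tile $T_{ij}\notin\mathcal S$ that meets the strip.

If $i<j$, then $i=j-1$, $a_j-a_{j-1}=k$, and only the rightmost vertex of the tile is in the strip. This vertex also lies in $T_{j,j-1}\in\mathcal S$, which has the same height.

If $i-j\ge q$, then
$$n+k-1\ge a_i-a_j\ge a_{j+q}-a_j\ge\lfloor q\theta\rfloor=\lceil qL/2\rceil-1 .$$
This forces $q$ to be even, $i=j+q$ and $a_i-a_j=n+k-1$. So only the leftmost vertex of the tile is in the strip. Any $q-1$ consecutive increments sum to at least $\lfloor(q-1)\theta\rfloor=n-1$, and therefore $a_i-a_{i-1}=a_{j+1}-a_j=k$. Hence $T_{i-1,j+1}\in\mathcal S$ has the same height and contains that vertex. ∎

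## 3. Covering near a wall

**Theorem 6.** There are positive integers $D,C_0$, depending only on $k$, with the following property. If $I$ is a finite interval and a finite multiset of balls with multiplicity $\mu$ covers $[1,D]\times I$, then
$$\mu\big((-\infty,D]\times I\big)\ge(D+k)|I|-C_0 .$$

We may add balls disjoint from $(-\infty,D]\times I$. So assume throughout this section that a locally finite multiset of balls covers the whole half-plane $x\ge1$. Define the *excess*
$$e=\mu-\mathbf 1_{\{x\ge1\}}\ge0,\qquad e_j(I)=e\big((-\infty,j]\times I\big).$$
We must prove $e_D(I)\ge k|I|-C_0$. Implied constants in this section depend only on $k$, unless indicated.

Put $r=4k+1$. A vertex is *clear* if $\mu=1$ at every vertex within distance $r$ of it. The first lemma is a local form of the well-known rigidity of these tilings.

**Lemma 7.** Each clear vertex $p$ can be assigned a coset $\Gamma(p)$ of $\Lambda^+$ or $\Lambda^-$ so that:

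- every ball of the multiset that contains a vertex within distance $2k$ of $p$ is centred in $\Gamma(p)$;
- adjacent clear vertices receive the same coset.

*Proof.* Suppose $T(c)$ is in the multiset and $\mu=1$ within distance $k+1$ of $c$. Translate so that $c=0$. The sphere of radius $k+1$ has $4(k+1)$ vertices. It is partitioned by other balls, whose centres are at distance exactly $2k+1$ from $0$.

Up to symmetry, such a centre is $(2k+1-b,b)$ with $0\le b\le k$. Its ball meets the sphere in the arc $\{(k+1-j,j):0\le j\le b\}$, which contains exactly one point of the axes. So there are exactly four arcs, each has $k+1$ vertices, and all run in the same rotational direction. The four balls adjacent to $T(c)$ are therefore centred at $c+\Sigma^+$ or at $c+\Sigma^-$. Assign to $T(c)$ the corresponding coset $c+\Lambda^\pm$.

Since $\Sigma^+\cap\Sigma^-=\emptyset$, two adjacent balls of this kind receive the same coset. Every ball containing a vertex within distance $2k$ of a clear vertex is of this kind. Let $\Gamma(p)$ be the coset of the ball containing $p$. ∎

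**Lemma 8.** Let $\Omega=\{(x,y):y\in I,\ x\le\phi(y)\}$, where $\phi\ge1$. Consider the vertices of $\Omega$ with $x\ge1$ that have a neighbour outside $\Omega$. If all but $b$ of them are clear with one common coset $\Gamma$, then
$$e(\Omega)\ge k|I|-O(b+1).$$

*Proof.* Let $\Gamma'$ be the set of points of $\Gamma$ with first coordinate at least $1-k$. The right tips $g+(k,0)$, for $g\in\Gamma'$, lie in the half-plane $x\ge1$ and are pairwise more than $2k$ apart. Hence they lie in *distinct* balls $F_g$ of the multiset.

Both $F_g$ and $T(g)$ lie within distance $2k$ of the tip. If this neighbourhood is contained in $\Omega$ or disjoint from it, then $|F_g\cap\Omega|=|T(g)\cap\Omega|$. If it contains a clear vertex with coset $\Gamma$, then $F_g=T(g)$ by Lemma 7. Only $O(b+1)$ points $g$ remain, so
$$\mu(\Omega)\ge\sum_{g\in\Gamma'}|T(g)\cap\Omega|-O(b+1).$$

The balls $T(g)$, $g\in\Gamma'$, cover each vertex with $x\ge1$ once, and they have vertical period $B$. In one period, those crossing the line $x=\frac12$ have one centre in each of the columns $1-k,\dots,k$. By symmetry, half of their $2kB$ vertices have $x\le0$. The sum above is therefore $|\Omega\cap\{x\ge1\}|+k|I|+O(1)$. ∎

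**Lemma 9.** For every $\varepsilon>0$ there is $D_0=D_0(k,\varepsilon)$ such that $e_{D_0}(I)\ge(k-\varepsilon)|I|-O_\varepsilon(1)$ for every interval $I$.

*Proof.* We may assume $e_{D_0}(I)\le k|I|$. For $r<j\le D_0-r$, let $b_j$ count the vertices of $\{j\}\times I$ that are not clear. Apart from at most $2r$ in each column, these vertices are within distance $r$ of a vertex of $[1,D_0]\times I$ with positive excess. Thus $\sum_j(b_j-2r)_+=O(|I|)$. Comparison with the harmonic series gives a $j$ with
$$j\,(b_j-2r)_+=O(|I|/\log D_0).$$

The clear vertices of $\{j\}\times I$ form at most $b_j+1$ runs $\{j\}\times I'$. Apply Lemma 8 to each set $(-\infty,j]\times I'$, with $b\le2j$, and add:
$$e_{D_0}(I)\ge k|I|-O\big(j(b_j+1)\big)\ge k|I|-O(|I|/\log D_0)-O(D_0).$$
Now take $D_0$ large. ∎

**Proof of Theorem 6.** Let $\varepsilon=1/(50(2r+1))$ and take $D_0$ from Lemma 9. Let $h$ be large in terms of $k$, and put $D=D_0+h$. The $O(1)$ terms below do not depend on $h$.

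Split $I$ into blocks of $h$ rows, discarding fewer than $h$ rows. Call a block $I'$ *noisy* if $e((D_0,D]\times I')\ge5\varepsilon h$, and *quiet* otherwise. By Lemma 9, a noisy block satisfies
$$e_D(I')\ge(k-\varepsilon)h-O(1)+5\varepsilon h\ge kh+3\varepsilon h. \tag{2}$$

Let $I_1,\dots,I_s$ be a maximal run of quiet blocks. Choose $y_i\in I_i$ so that the segment $(D_0+r,D-r]\times\{y_i\}$ is clear. This is possible because at most $h/10+2r$ rows are excluded. For $i<s$, choose $x_i\in(D_0+r,D-r]$ so that $\{x_i\}\times[y_i,y_{i+1}]$ is clear. At most $h/5$ of these columns are excluded.

All these segments form a connected set, so they have a common coset. Apply Lemma 8 to
$$\Omega=\bigcup_{i<s}(-\infty,x_i]\times[y_i,y_{i+1}],$$
which is empty if $s=1$. The exceptional vertices lie in rows $y_1$ and $y_s$ and have $x\le D_0+r$. Hence $e(\Omega)\ge k(y_s-y_1)-O(1)$. Applying Lemma 9 to the remaining rows of $I_1$ and $I_s$ gives
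$$e_D(I_1\cup\dots\cup I_s)\ge ksh-2\varepsilon h-O(1)\ge ksh-3\varepsilon h. \tag{3}$$

The number of quiet runs exceeds the number of noisy blocks by at most one. Adding (2) and (3) gives $e_D(I)\ge k|I|-(k+3\varepsilon)h$. ∎

**Proof of Theorem 3.** If $\gamma$ balls cover $[a]\times[b]$, their total excess over this rectangle is $B\gamma-ab$. Apply Theorem 6 along each of the four sides, omitting $D$ vertices at each end so that the four regions are disjoint. This gives $B\gamma-ab\ge2k(a+b)-8kD-4C_0$. The upper bound is the result of [5] quoted above. ∎

## 4. Half-size sets with nearly minimal boundary

Let $Q=[N]^2$. For $A\subseteq Q$, let $Z=\partial A$ be the set of vertices of $Q\setminus A$ with a neighbour in $A$, and let $A'=Q\setminus(A\cup Z)$. No edge joins $A$ to $A'$.

Fix positive integers $J$, $M$ and $W>2M+2$. In this section $N$ is sufficiently large, and implied constants may depend on all fixed parameters. Call $A$ *admissible* if
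$$\big||A|-N^2/2\big|\le JN\qquad\text{and}\qquad|Z|\le N+M .$$

Let $a_x$ and $z_x$ count the vertices of $A$ and $Z$ in column $x$, and put $E=\sum_x|z_x-1|$. We use three immediate facts. The first also holds with $A'$ in place of $A$.

- **(F1)** $a_{x\pm1}\le a_x+z_x$, and hence $|a_x-a_{x'}|\le|x-x'|+E$.
- **(F2)** In all but at most $|x-x'|+1+E$ rows, the vertices in columns $x$ and $x'$ are both in $A$ or both in $A'$.
- **(F3)** A top segment of $[N]$ of length $a$ differs from any bottom segment in at least $\min(a,N-a)$ places.

A column is *north* if, from top to bottom, it consists of a nonempty segment of $A$, one vertex of $Z$, and a nonempty segment of $A'$. Define *south* columns and *east* and *west* rows similarly; the name says where $A$ lies.

The set $A$ is *oriented north* if every column contains at least $W$ vertices of each of $A$ and $A'$, and every column with $z_x=1$ is north. The other three orientations are defined by symmetry. An admissible set oriented north has $0\le E=|Z|-N\le M$, so all but at most $M$ of its columns are north. It follows that an admissible set has at most one orientation.

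Finally, let $\nabla=\{(x,y)\in Q:x+y>N\}$. Let $\operatorname{tri}(A)$ be the least size of the symmetric difference between $A$ and an image of $\nabla$ under a symmetry of the square.

**Lemma 10.**

(a) If $\big||A|-N^2/2\big|\le JN$, then $|\partial A|\ge N-2J-2$.

(b) An admissible set $A$ is oriented or satisfies $\operatorname{tri}(A)=O(N)$.

(c) Let $K$ be fixed. If $A$ is admissible and $\operatorname{tri}(A)\le KN$, then after a symmetry of the square, $|A\triangle\nabla|\le KN$ and $E=O(\sqrt N)$. Moreover, all but $O(\sqrt N)$ columns $x$ are north and satisfy $a_{x+1}=a_x+1$ and $|a_x-x|\le\sqrt N$.

(d) Let $A,A^*$ be admissible and oriented. If their orientations are opposite, then $|A\triangle A^*|\ge N^2/17$. If their orientations are perpendicular and $|A\triangle A^*|=O(N)$, then $\operatorname{tri}(A)=O(N)$.

Part (a) is a weak form of the Bollobás–Leader inequality [3].

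*Proof.* **(a)** We may assume that $A$ is admissible. If every column meets $Z$, then $|Z|\ge N$ and $E\le M$. The same holds after transposing if every row meets $Z$.

Otherwise some row and some column miss $Z$. Exchanging the roles of $A$ and $A'$ if necessary, assume that both lie in $A'$. Then every column meeting $A$ meets $Z$.

Order the columns so that $0=a_{(1)}\le a_{(2)}\le\cdots$. For each $i>1$, some column of rank at least $i$ is adjacent to one of rank less than $i$. So (F1) and induction give $a_{(i)}\le\sum_{j<i}z_{(j)}$. If $a_{(i)}>0$, this sum is at most $|Z|-(N-i+1)$. If $s$ columns meet $A$, it follows that
$$2|A|\le2\sum_{j=1}^s(|Z|-j)\le|Z|^2-(|Z|-s)^2 .$$
If $|Z|\le N$, then both $A$ and $A'$ have at least $N^2/2-(J+1)N$ vertices, and (a) follows.

The same display gives $s\ge N-O(\sqrt N)$. We have therefore also shown that **every admissible set has $E=O(\sqrt N)$, after transposing if necessary.**

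**(b)** Suppose every column contains at least $W$ vertices of each of $A$ and $A'$. Then $E\le M$, and successive columns with $z_x=1$ are at most $M+1$ apart. By (F2), (F3) and $W>2M+2$, they are all north or all south. So $A$ is oriented. The same argument applies to rows.

Otherwise, call a column *thin* if $a_x<W$. By the case analysis in (a), after transposing and exchanging $A$ with $A'$ if necessary, we may assume that:

- some column is thin;
- every column that is not thin meets $Z$;
- $E=O(\sqrt N)$.

The exchange is harmless, because the complement of $\nabla$ differs from an image of $\nabla$ in $N$ vertices.

If column $x_0$ is thin, then (F1) gives $|A|\le N^2/2-x_0(N-x_0)+O(N^{3/2})$. So $x_0$ is within $O(\sqrt N)$ of a side. Thin columns near both sides would give $|A|\le N^2/4+O(N^{3/2})$. After a reflection, therefore, the last thin column is $x_0=O(\sqrt N)$.

For $x\le x_0$ we have $a_x=O(\sqrt N)$. For $x>x_0$,
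$$a_x\le W+\sum_{x'<x}z_{x'}\le W+|Z|-(N-x+1)\le x+O(1).$$
Since $|A|\ge N^2/2-O(N)$, we obtain $\sum_x|a_x-x|=O(N)$. Every interval of $\lceil\sqrt N\rceil$ columns thus contains one with $|a_x-x|=O(\sqrt N)$. By (F1), this bound holds for all $x$.

For a large constant $C$, (F2) and (F3) now show that the columns in $[C\sqrt N,N-C\sqrt N]$ with $z_x=1$ are all north or all south. Reflect so that they are north. Each then differs from the corresponding column of $\nabla$ in $|a_x-x|$ places. By (F2), each of the other $O(\sqrt N)$ columns differs from that of $\nabla$ in $O(\sqrt N)$ places. Hence $|A\triangle\nabla|=O(N)$.

**(c)** Since $\nabla$ is invariant under transposition, we can arrange both $|A\triangle\nabla|\le KN$ and $E=O(\sqrt N)$. Then $\sum_x|a_x-x|\le KN$, so only $O(\sqrt N)$ columns have $|a_x-x|>\sqrt N$.

Choose $x_0=O(\sqrt N)$ and $x_1=N-O(\sqrt N)$ outside this exceptional set. The nonnegative integers $a_x+z_x-a_{x+1}$, for $x_0\le x<x_1$, sum to $O(\sqrt N)$. Thus all but $O(\sqrt N)$ columns have $z_x=1$ and $a_{x+1}=a_x+1$.

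A column with $z_x=1$ that is not north differs from that of $\nabla$ in at least $\min(x,N-x)-1$ places. So there are only $O(\sqrt N)$ such columns.

**(d)** Suppose $A$ is oriented north and $A^*$ south. By (F1), some $a_x$ equals $N/2+O(1)$. So at least $N/4$ columns have $\min(a_x,N-a_x)\ge N/4-O(1)$. Now (F3) gives $|A\triangle A^*|\ge N^2/16-O(N)$.

In the perpendicular case, $A\cap A^*$ and $A\cup A^*$ both have size $N^2/2+O(N)$. The size of the closed neighbourhood is submodular, so
$$|\partial(A\cap A^*)|+|\partial(A\cup A^*)|\le|\partial A|+|\partial A^*| .$$
By (a), the set $A\cap A^*$ is admissible for larger constants $J,M$. It has both a row and a column containing at most $M$ of its vertices, so it is not oriented. Apply (b) to it, with a correspondingly larger $W$. ∎

For $\sigma\in\{(\pm1,0),(0,\pm1)\}$, define
$$\beta_\sigma(A)=\{p\in A\cup\partial A:\ p-\sigma\in Q\setminus A\}.$$
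This set records where one step of growth differs from translation by $\sigma$. For $\sigma=(0,-1)$, it misses every north column and has at most $2z_x$ vertices in any other column. Lemma 10 therefore gives, for admissible $A$,
$$\min_\sigma|\beta_\sigma(A)|\le\begin{cases}4(|\partial A|-N)&\text{if $A$ is oriented},\\ O(\sqrt N)&\text{in all cases.}\end{cases} \tag{4}$$

## 5. The lower bound in Theorem 1

Suppose that $n$ is large, $mB\le n+2k$, and $m$ cops can detect the robber. We derive a contradiction.

### 5.1 Setting

Take $D,C_0$ from Theorem 6, and put $d=D+k$ and $N=n-2D$. Confine the robber to the $n\times n$ square $[1-D,N+D]^2$, which has *core* $Q=[N]^2$.

The cops learn nothing before detection, so their strategy is a fixed sequence of probes. Let $\mu_t$ be the multiplicity of the balls probed in round $t$, regarded as full balls in $\mathbb Z^2$. Then
$$\mu_t(\mathbb Z^2)\le N+2d\le 2N .$$
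Let $R_t$ be the set of possible positions of an undetected robber just after those probes, with $R_0$ the whole square. Eventually $R_t$ is empty. Put $A_t=R_t\cap Q$. Boundaries are taken inside $Q$, as in Section 4.

For $p\in Q$, define
$$\omega_t(p)=\mu_{t+1}(p)+\mathbf 1_{A_{t+1}}(p)-\mathbf 1_{A_t\cup\partial A_t}(p).$$
A vertex that the robber can reach is either covered by a probe or remains a possible position. Hence $\omega_t\ge0$. For the same reason, $\omega_t(p)\ge1$ if $p\in A_t'$ has a neighbour in $R_t$. The *cost* of time $t$ is
$$\kappa_t=|\partial A_t|-N+\omega_t(Q)=\mu_{t+1}(Q)+|A_{t+1}|-|A_t|-N .$$

We use the following constants, all depending only on $k$:
$$C_1=400(d+C_0),\qquad J=2C_1+2,\qquad M=4d+8C_1,\qquad \rho=D+3M+2,$$
$$K_0=d(4\rho+1)+C_0,\qquad \lambda=(K_0+1)(2\rho+1)+2k,\qquad W=4\lambda .$$

Let $t_1$ be the first time with $|A_{t_1}|<N^2/2-JN$. Let $t_0$ be the last earlier time with $|A_{t_0}|>N^2/2+JN$, and put $\mathcal T=(t_0,t_1)$. Since $|A_t\setminus A_{t+1}|\le2N$, summing the costs gives
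$$\sum_{t\in\mathcal T}\mu_{t+1}(\mathbb Z^2\setminus Q)\le2d|\mathcal T|-\sum_{t\in\mathcal T}\kappa_t-(2J-2)N. \tag{5}$$
Also, $|A_s\triangle A_t|\le(4|t-s|+2J)N$ for $s,t\in\mathcal T$.

For a large integer constant $K$, call $t\in\mathcal T$:

- *costly* if $\kappa_t>M$;
- *diagonal* if it is not costly and $\operatorname{tri}(A_t)\le KN$;
- *regular* otherwise.

If $t$ is not costly, then $A_t$ is admissible. By Lemma 10(b) and (d), we can fix $K=K(k)$ so that the following hold.

- **(R1)** At a regular time, $A_t$ is oriented. In particular $0\le\omega_t(Q)\le\kappa_t\le M$.
- **(R2)** Regular times with different orientations are more than $2\lambda$ apart.
- **(R3)** Regular times with opposite orientations are at least $N/70$ apart.

Let $U$ be the number of times in $\mathcal T$ that are not regular.

### 5.2 The cost of a wall

Let $S=(-\infty,0]\times[N]$. Let $V$ be the number of regular times oriented north or south.

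**Proposition 11.** $\displaystyle\sum_{t\in\mathcal T}\mu_{t+1}(S)\ge dV-C_1(U+N)$.

To prove this we follow rows that move down at unit speed. *Track* $c$ has height $c-t$ at time $t$. When $\lambda<c-t\le N-\lambda$, consider the heights $y$ within distance $\rho$ of $c-t$. At time $t$ the track is:

- *wet* if $(1,y)\in R_t$ for all but at most $3M+1$ of these $y$;
- *dry* if $(0,y)\notin R_t$ for all but at most $3M+1$ of these $y$.

A track is *crossed* in an interval $P\subseteq\mathcal T$ if $P$ contains $\lambda$ times at which it is wet, all followed by $\lambda$ times at which it is dry.

**Lemma 12.** Let $X$ be a set of tracks crossed in $P$, and suppose $X$ is a union of $q$ intervals. Then
$$\sum_{t\in P}\mu_{t+1}(S)\ge d|X|-C_0q .$$

*Proof.* For each $t\in P$, take the balls of round $t+1$ that are contained in $\mathbb Z\times[N]$ and shift them up by $t+1$. Let $\mathcal F$ be the resulting multiset and $\nu$ its multiplicity. It suffices to prove the bound for $\nu(\{x\le0\})$.

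Call $c$ *heavy* if more than $K_0$ members of $\mathcal F$ meet the box $[1-D,0]\times[c-\rho,c+\rho]$. We claim that if $c\in X$ is not heavy, then $\mathcal F$ covers $[1-D,0]\times\{c\}$.

Call a time *calm* if it differs by more than $\rho$ from the round of every member of $\mathcal F$ that meets the box. At most $K_0(2\rho+1)$ times are not calm. So $P$ contains a calm wet time $s$ and a calm dry time $s'\ge s+2\rho$.

Use the coordinates $(x,y+t)$ at time $t$. In these coordinates the robber's legal moves include $(0,0)$, $(0,1)$ and $(\pm1,1)$. During $[s,s']$ the true heights of the box lie in $(2k,N-2k]$. Hence every ball that meets it in a round in $(s,s']$ belongs to $\mathcal F$.

Suppose $(x,c)$ is uncovered, where $1-D\le x\le0$. By wetness, the robber can be at $(1,c')$ at time $s$ for some $c'\in[c-\rho,c-D]$. Since $s$ is calm, he can enter the box at once and reach $(x,c)$ undetected by time $s+\rho$. He can remain there until time $s'-\rho$. Since $s'$ is calm, he can then reach $(0,c'')$ at time $s'$, for any $c''\in[c+D,c+\rho]$. These are $3M+3$ positions, contradicting dryness. This proves the claim.

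Choose a maximal set of heavy tracks that are pairwise more than $2\rho$ apart, and let $h$ be its size. Their boxes are disjoint and contribute at least $K_0h$ to $\nu(\{x\le0\})$. Delete from $X$ all tracks within distance $2\rho$ of a chosen track. At least $|X|-(4\rho+1)h$ tracks remain. None of them is heavy, and they form at most $q+h$ intervals. Theorem 6, shifted left by $D$, now gives
$$\nu(\{x\le0\})\ge K_0h+d\big(|X|-(4\rho+1)h\big)-C_0(q+h)=d|X|-C_0q. \qquad\blacksquare$$

**Proof of Proposition 11.** Call $t$ *typical* if it is regular and $[t,t+2\lambda)$ is a subset of $\mathcal T$ containing at least $\lambda$ regular times. By (R2), these times all have the orientation of $t$. By double counting, the number $U'$ of atypical times in $\mathcal T$ satisfies
$$U'\le3U+2\lambda\le 3U+N .$$

Consider a regular time oriented north. Compare column $1$ with the first north column, using (F2). All but at most $2M+1$ of the top $W$ vertices of column $1$ lie in $A_t$, and all but at most $2M+1$ of the bottom $W$ lie in $A_t'$. If the orientation is west, all but at most $M$ vertices of column $1$ lie in $A_t$. If it is east, all but at most $M$ lie in $A_t'$. At every regular time, at most $\omega_t(Q)\le M$ heights $y$ have both $(1,y)\in A_t'$ and $(0,y)\in R_t$.

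Label each track by the time $\ell$ at which it has height $N-\lambda$. It has height $3\lambda$ at time $\ell+H$, where $H=N-4\lambda$. For typical $t\in[\ell,\ell+H]$, the previous paragraph shows that the track is:

- wet at $\lambda$ times of $[t,t+2\lambda)$, if $t$ is west, or if $t=\ell$ is north;
- dry at $\lambda$ times of $[t,t+2\lambda)$, if $t$ is east, or if $t=\ell+H$ is north.

Let $[t^-,t^+]\subseteq\mathcal T$ contain no typical south time. Suppose it contains $v$ typical north times, $w$ typical west times and $u$ atypical times. For $\ell\in[t^--H,t^+]$, say that $\ell$:

- *starts wet* if $\max(\ell,t^-)$ is typical west, or if $\ell\ge t^-$ and $\ell$ is typical north;
- *ends dry* if $\min(\ell+H,t^+)$ is typical east, or if $\ell+H\le t^+$ and $\ell+H$ is typical north.

Let $X$ be the set of tracks with both properties. For such a track, the two times involved either have different orientations or differ by $H$. So they are at least $2\lambda$ apart, and the track is crossed in $[t^-,t^++2\lambda)\cap\mathcal T$.

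Exactly $v+w+H\cdot\mathbf 1[t^-\text{ typical west}]$ tracks start wet. Exactly $w+u+H\cdot\mathbf 1[t^+\text{ not typical east}]$ tracks fail to end dry. Therefore
$$|X|\ge v-u+H\big(\mathbf 1[t^-\text{ typical west}]-\mathbf 1[t^+\text{ not typical east}]\big). \tag{6}$$
By (R2), each of the two properties changes at most $2u+1$ times as $\ell$ increases. So $X$ is a union of at most $4u+3$ intervals. By reflection, the same statements hold for an interval with no typical north time, using tracks that move up.

We now cut $\mathcal T$ into intervals of these two kinds. Consider each gap between a typical north time and a typical south time, in either order, that contains no typical north or south time. By (R2) and (R3), the gap contains an atypical time and has length at least $N/70-1$. End one interval at a time $t^+$ in the gap, and start the next at a time $t^-\ge t^++2\lambda$ in the gap, chosen as follows.

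- If possible, take $t^+$ and $t^-$ typical with the same orientation. Their terms in (6) then cancel.
- Otherwise the gap has at most $4\lambda$ typical times, hence at least $N/100$ atypical times. Choose $t^+$ and $t^-$ arbitrarily. The loss in (6) is at most $H$, which is at most $100$ times the number of atypical times in the gap.

The right end of $\mathcal T$ loses at most $N$. We obtain at most $U'+1$ intervals, and their extensions $[t^-,t^++2\lambda)$ are disjoint. Together they contain at least $V-U'$ typical north or south times. Lemma 12 gives
$$\sum_{t\in\mathcal T}\mu_{t+1}(S)\ge d(V-102U'-N)-C_0(7U'+3)\ge dV-C_1(U+N). \qquad\blacksquare$$

### 5.3 A cheap interval between diagonal times

Apply Proposition 11 to all four sides of $Q$. The four regions are disjoint, and each regular time is counted for two of them. Comparing with (5),
$$2d(|\mathcal T|-U)-4C_1(U+N)\le2d|\mathcal T|-\sum_{t\in\mathcal T}\kappa_t-(2J-2)N .$$
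By the choice of $J$ and $M$, this says that $\sum_{t\in\mathcal T}\kappa_t+2N\le MU/2$.

Let $\Delta$ be the number of diagonal times. Costly times have $\kappa_t>M$, and regular times have $\kappa_t\ge0$. Diagonal times have $\kappa_t\ge-2J-2$ by Lemma 10(a). Hence
$$\frac12\sum_{t\text{ not diagonal}}\kappa_t+2N\le(M/2+2J+2)\,\Delta. \tag{7}$$
In particular, $\Delta\to\infty$ with $N$.

Put $g=(16k+28)K$ and $G=10K+2k+g+5$. Split the diagonal times into groups of $G+1$ successive ones, discarding the remainder. By (7) and averaging, some group spans an interval $[s,s']$ in which the non-diagonal times have total cost $O(1)$. Thus:

- $s$ and $s'$ are diagonal, and $s'-s\ge G$;
- $[s,s']$ contains only $O(1)$ times that are not regular;
- every $A_t$ with $t\in[s,s']$ is admissible for a larger constant $M$, and $\omega_t(Q)=O(1)$.

For $s\le t<s'$, choose $\sigma_t$ minimizing $|\beta_{\sigma_t}(A_t)|$. Call $(p,t)$ a *fault* if $p\in\beta_{\sigma_t}(A_t)$ or $\omega_t(p)>0$. By (4), a regular time has at most $4\kappa_t$ faults, and any other time has $O(\sqrt N)$. So **there are only $O(\sqrt N)$ faults in total.**

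### 5.4 A diagonal front cannot be stopped so cheaply

**Lemma 13.** Pairwise disjoint balls contained in the half-plane $x+y\ge0$ cannot cover all vertices of that half-plane within distance $2k+2$ of the origin.

*Proof.* Suppose they do. The ball covering the origin has centre $(j,k-j)$ for some $0\le j\le k$. By disjointness, the ball covering $(j+1,-j-1)$ has centre $(j+k+1,-j-1)$. These two balls miss $(j+1,-j)$ but cover all four of its neighbours. So no ball disjoint from them contains that vertex. ∎

Apply a symmetry to the whole game so that $A_s$ is as in Lemma 10(c). Let $a_x$ be its column counts. Put
$$\xi_x=(x,N-a_x),\qquad \tau_t=\sigma_s+\dots+\sigma_{t-1},\qquad t^*=\min\big(s',\,s+\lfloor N/10\rfloor\big).$$
Let $Y_x$ be the set of vertices within distance $4k+6$ of $\xi_x$. Call $x\in[N/8,7N/8]$ *good* if:

- $|a_x-x|\le\sqrt N$;
- inside $Y_x$, the set $A_s$ consists exactly of the vertices whose coordinate sum exceeds that of $\xi_x$;
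- no fault $(p,t)$ has $p-\tau_{t+1}\in Y_x$.

By Lemma 10(c) and the bound on faults, all but $O(\sqrt N)$ of these $x$ are good.

Let $x$ be good and $s\le t\le t^*$. The translates $Y_x+\tau_t$ lie inside $Q$. For $p\in Y_x$ and $t<t^*$, the absence of faults gives
$$\mathbf 1_{A_t}(p+\tau_t)=\mathbf 1_{A_{t+1}}(p+\tau_{t+1})+\mu_{t+1}(p+\tau_{t+1}).$$
Summing, we obtain for all $t\le t^*$
$$\mathbf 1_{A_s}(p)=\mathbf 1_{A_t}(p+\tau_t)+\sum_{s<t'\le t}\mu_{t'}(p+\tau_{t'})\qquad(p\in Y_x). \tag{8}$$

Translate the balls of each round $t'$ by $-\tau_{t'}$. By (8), inside $Y_x$ these balls are disjoint and lie in the half-plane occupied by $A_s$. Apply Lemma 13 with origin $\xi_x+(0,1)$. Together with (8), it shows that $A_t$ has a vertex within distance $2k+3$ of $\xi_x+\tau_t$. Also $\xi_x+\tau_t\notin A_t$, by (8). Hence
$$\partial A_t\text{ has a vertex within distance }2k+3\text{ of }\xi_x+\tau_t. \tag{9}$$

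We claim that $\sigma_t\in\{(-1,0),(0,-1)\}$ for $t<t^*$. Suppose not, and walk in direction $-\sigma_t$ from the vertex of $A_t$ just found. By (8), we leave $A_t$ within $2k+3$ steps, while still in $Y_x+\tau_t$. The last vertex $p$ before leaving gives a fault $(p,t)$ with $p-\tau_{t+1}\in Y_x$, a contradiction.

So both coordinates of $\tau_t$ are nonpositive, and they sum to $-(t-s)$. Two cases remain.

**Case 1: $t^*=s'$.** Since $\sum_x|a_x-x|\le KN$, at least $N/2$ good $x$ satisfy $|a_x-x|\le10K$. Any one vertex serves at most $4k+7$ values of $x$ in (9). So at least $N/(8k+14)$ vertices of $\partial A_{s'}$ have coordinate sum within $10K+2k+3$ of $N-(s'-s)$.

Since $s'-s\ge G$, all these vertices are at distance more than $g+1$ from the diagonal $x+y=N+1$. Only $O(1)$ of them are within distance $g+1$ of the diagonal $x=y$.

But $s'$ is a diagonal time. In the coordinates given by Lemma 10(c) for $A_{s'}$, the boundary vertex of a north column $x$ is within distance $g+1$ of a diagonal unless the column count differs from $x$ by more than $g$. The other columns contain $O(\sqrt N)$ boundary vertices. So at most
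$$\frac{KN}{g}+O(\sqrt N)=\frac{N}{16k+28}+O(\sqrt N)$$
vertices of $\partial A_{s'}$ are at distance more than $g+1$ from both diagonals. This is a contradiction.

**Case 2: $t^*=s+\lfloor N/10\rfloor$.** Choose a regular time $t\le t^*$ with $t-s=N/10-O(1)$. By (9), each of the points $(3N/4,\,3N/20)$ and $(3N/20,\,3N/4)$ has at least $\sqrt N$ vertices of $\partial A_t$ within distance $O(\sqrt N)$.

This statement is symmetric under transposition, so assume that $A_t$ is oriented north or south. All but at most $2M$ of its boundary vertices lie in north or south columns. Hence some column $x=3N/4+O(\sqrt N)$ contains only $3N/20+O(\sqrt N)$ vertices of one of the sets $A_t,A_t'$. By (F1), that set has size at most
$$\Big(\frac3{20}+\frac9{32}+\frac1{32}\Big)N^2+O(N^{3/2})=\frac{37}{80}N^2+O(N^{3/2}).$$
Both sets have size $N^2/2+O(N)$, so this is again a contradiction.

Therefore, for large $n$, detection requires $mB>n+2k$. Together with $\operatorname{prox}_k\le\zeta_k$ and the upper bound of Section 2, this proves Theorem 1. ∎
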